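\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\proj}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\overline{\mathbb F}_p}
\newcommand{\oh}{\mathcal O}
\newcommand{\bH}{\mathsf H}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Non-vanishing of genus 0 Hurwitz numbers\\ with unbounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

\subsubsection{}

Okounkov and Pandharipande \cite{OP1,OP2} identified the stationary
Gromov-Witten theory of target curves with Hurwitz theory. By
degeneration, all Hurwitz numbers are built from those of $\proj^1$
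with three branch points. The infinite wedge formalism gives closed
expressions for these numbers. The expressions are sums with signs,
however, and do not show when a number is zero.

To decide this is the existence problem raised by Hurwitz \cite{Hu} in
1891. It is open already for rational functions with three critical
values, the case studied here.

\subsubsection{}

We prove that the Riemann-Hurwitz formula is the only obstruction under
two hypotheses. The first is that no profile comes within a bounded
number of parts of having a common divisor. The second is that two of the
three fibers contain a number of critical points proportional to the
degree. The degree is arbitrary, and the ramification indices may be of
any size.

\subsubsection{}

The covers are constructed $p$-adically. A cover of degree $k<p$ can be
glued to a lift of the Frobenius map to give a cover of degree $p+k$. The
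gluing needs one inequality, which says roughly that the partial sums of a
randomly ordered profile miss a given integer often enough. We prove the
inequality for profiles with parts of any size. Every large degree is then
reached by writing it as a sum of three or four primes and working at each
prime in turn.

\subsubsection{}

The result falls short of a solution of the existence problem. Profiles
close to having a common divisor are not treated, nor are data in which two
fibers contain few critical points. We also do not treat positive genus or
more than three branch points.

\subsection{The existence theorem}

\subsubsection{}

Partitions are viewed as multisets of positive integers. We write
$|\alpha|$ for the sum of the parts, $\ell(\alpha)$ for their number, and
$\ell_+(\alpha)$ for the number of parts larger than 1.

A \emph{datum} of degree $d$ is a triple $(\lambda,\mu,\nu)$ of partitions
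of $d$ satisfying
\begin{equation}\label{RH}
\ell(\lambda)+\ell(\mu)+\ell(\nu)=d+2\,.
\end{equation}
The datum is \emph{realizable} if some rational function has profiles
$\lambda,\mu,\nu$ over $0,\infty,1$. Equivalently, the connected genus 0
Hurwitz number of the three profiles is nonzero. Realizability depends
neither on the order of the partitions nor on the choice of an
algebraically closed field of characteristic 0.

\subsubsection{}

A partition is \emph{$C$-primitive} if, for every prime $q$, at least $C$
of its parts are not divisible by $q$. Thus 1-primitive means that the parts
have no common divisor.

\begin{Theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C$ with the following
property. A datum $(\lambda,\mu,\nu)$ of any degree $d$ is realizable if
$\lambda,\mu,\nu$ are $C$-primitive and
$$\ell_+(\mu)\ge\varepsilon d\,,\qquad \ell_+(\nu)\ge \varepsilon d\,.$$
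\end{Theorem}

For highly ramified data, the last condition is automatic.

\begin{Corollary}
There is an absolute constant $C$ such that a datum of degree $d$ is
realizable whenever each of its partitions is $C$-primitive and has at most
$d/6$ parts equal to 1.
\end{Corollary}

\begin{proof}
Order the partitions so that $\ell_+(\lambda)\le\ell_+(\mu)\le\ell_+(\nu)$.
Since $\ell(\nu)\le 7d/12$, equation \eqref{RH} gives
$\ell_+(\lambda)+\ell_+(\mu)\ge d/12$. Theorem \ref{main} applies with
$\varepsilon=1/24$.
\end{proof}

One cannot take $C=1$. By \cite{PP}, the datum
$$(2,\dots,2,1)\,,\quad(3,\dots,3,1)\,,\quad(6,\dots,6,1)$$
is realizable only if $d$ has the form $x^2+xy+y^2$. This fails for $d=55$.

\subsection{Earlier work}

\subsubsection{}

A survey of the problem can be found in \cite{Pe}. Many of the existence
theorems assume that one profile is very simple: a single part \cite{EKS},
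two parts \cite{Pa1}, or a hook \cite{Bo}. We will use the last result in
the following form, see also \cite{PZ}.

\vspace{8pt}
\noindent{\bf Boccara's Theorem.} \emph{A datum
$((e,1,\dots,1),\beta,\gamma)$ is realizable if the parts of
$\beta\cup\gamma$ have no common divisor.}
\vspace{8pt}

Many non-realizable data are explained by orbifolds, through common divisors
of almost all the parts of a profile \cite{PP,Pa2}. Data with almost constant
profiles are studied in \cite{KLN}.

\subsubsection{}

Zieve conjectured that data $(\pi_j)$ of any genus, with any number of
branch points, are realizable if all the $\pi_j$ are 1-primitive and
$\sum_j(1-1/\operatorname{lcm}\pi_j)\ne2$, see \cite[Section 3.9]{Pe}. The
conjecture was reduced to three branch points in \cite{LSXYZ}. Theorem
\ref{main} is a statement of the same kind, with $C$ in place of 1 and without
the condition on least common multiples.

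\subsubsection{}

The work closest to ours is that of Song, Wen, and Zhang \cite{SWZ}. They
proved the conjecture of \cite{EKS} that all data of prime degree $p$ are
realizable. Their covers have inseparable reduction modulo $p$, with tails of
the kind studied by Raynaud \cite{Ra} and Henrio, and are lifted by a theorem
of Wewers \cite{We}. The same type of degeneration is used here. We add the
gluing of a second cover, the estimate which permits the gluing, and the
resulting passage to composite degrees.

\subsection{The gluing theorem}

For a partition $\alpha$ and an integer $0<e<|\alpha|$, define
\begin{equation}\label{defH}
\bH(\alpha,e)=\sum_S\binom{\ell(\alpha)-1}{\#S}^{-1}\,.
\end{equation}
The sum is over all sets $S$ of parts of $\alpha$ with sum $e$. Equal parts
are regarded as distinct.

\begin{Theorem}\label{glue}
Let $p$ be a prime and $0\le e<p$. Let $\alpha,\beta,\gamma$ be partitions
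with $|\alpha|=p+e$ and $|\beta|=|\gamma|=p$. Set
$$a=\begin{cases}\ell(\alpha)\,,&e=0\,,\\ \ell(\alpha)+1\,,&e>0\,,\end{cases}
\qquad b=\ell(\beta)\,,\qquad c=\ell(\gamma)\,.$$
Assume $a,b,c\ge2$ and $a+b+c=p+2$.
\begin{enumerate}
\item[(i)] If $e=0$, then $(\alpha,\beta,\gamma)$ is realizable.
\item[(ii)] Let $e>0$ and $\bH(\alpha,e)<1$. If
$(\alpha'\cup\{e\},\beta',\gamma')$ is a realizable datum of degree $k<p$, then
$$(\alpha\cup\alpha',\ \beta\cup\beta',\ \gamma\cup\gamma')$$
is a realizable datum of degree $p+k$.
\end{enumerate}
\end{Theorem}

Part (i) is contained in \cite{SWZ}. It is included because the proof of (ii)
gives it at no extra cost.

\subsection{Plan of the paper}

Tails in characteristic $p$ are constructed in Section \ref{stails}. In
Section \ref{sglue}, they are lifted and Theorem \ref{glue} is proved. The
inequality $\bH<1$ is studied in Section \ref{smiss}. Section \ref{sdiv} shows
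how to take pieces of prescribed degree out of a datum. The pieces are assembled
in Section \ref{sproof}.

\section{Tails}\label{stails}

\subsection{Moment equations}

\subsubsection{}

Let $2\le N\le p$, and let $r_1,\dots,r_N$ be nonzero elements of
$\mathbb F_p$ with sum 0. A \emph{tail} with residues $r_j$ and constant $A$ is
a collection of distinct points $z_1,\dots,z_N\in\F$ satisfying
\begin{equation}\label{tail}
\sum_j\frac{r_j}{z-z_j}=\frac{A}{\prod_j(z-z_j)}\,.
\end{equation}
Necessarily $A\ne0$. Let $m_n=\sum_j r_jz_j^n$, so $m_0=0$. By expansion at
$z=\infty$, distinct points form a tail if and only if
\begin{equation}\label{mom}
m_1=\dots=m_{N-2}=0\,.
\end{equation}
The ideal of these equations is invariant under affine changes of $z$. It defines
a subscheme $Z$ of the space $\proj^{N-2}$ of nonconstant configurations modulo
such changes.

\subsubsection{}\label{finite}

At a tail, the Jacobian matrix $(n\,r_jz_j^{n-1})$ of \eqref{mom} has rank $N-2$.
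Tails are therefore isolated points of $Z$. Scaling the points by $t$ multiplies
$A$ by $t^{N-1}$. Hence, if one tail exists, then for every $A\ne0$ the set of
tails with $z_1=0$ and constant $A$ is finite and nonempty.

\subsection{Existence of tails}

The count below is a characteristic $p$ analogue of formulas of Kochetkov \cite{Ko}
and Sugiyama \cite{Su}.

\begin{Lemma}\label{Ltail}
Let $2\le N\le p$. A tail exists in each of the following cases.
\begin{enumerate}
\item[(i)] The $N$ residues are the parts of a partition of $p$.
\item[(ii)] The $N$ residues are $-e$ and the parts of a partition $\alpha$ of
$p+e$, where $0<e<p$ and $\bH(\alpha,e)<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (ii), no part equals $p$, since the remaining parts would contribute 1 to
\eqref{defH}. So the residues are nonzero in both cases. We may assume $N\ge3$.

Consider a point of $Z$ at which some of the $z_j$ coincide, and group the indices
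into blocks according to the value of $z_j$. There are between 2 and $N-1$ blocks.
By the Vandermonde determinant, the residues of each block sum to 0 modulo $p$.

In case (i), this is impossible. Since $Z$ is nonempty, a tail exists.

In case (ii), a block not containing $-e$ has sum exactly $p$. So there are two
blocks, one of which is $S\cup\{-e\}$ for a set $S$ as in \eqref{defH}. Neither
block has a proper nonempty subset with sum 0 modulo $p$. We claim that the
corresponding point of $Z$ has multiplicity
\begin{equation}\label{mult}
\prod_{B}(\#B-1)!=(\#S)!\,(N-2-\#S)!\,,
\end{equation}
where the product is over the two blocks $B$.

Use the affine group to hold one point $z_B$ of each block fixed. The other
differences $z_j-z_B$, for $j\in B$, are local coordinates. Let $\mathfrak m$ be the
maximal ideal, and set
$$m^B_n=\sum_{j\in B}r_j(z_j-z_B)^n\,.$$
Let $I$ be the ideal generated by the $m_n^B$ with $1\le n<\#B$, for both blocks.
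For each $B$, these forms have only the trivial common zero, again by Vandermonde.
Hence the colength of $I$ is \eqref{mult}.

The sequence $m^B_n$ satisfies a linear recursion of order $\#B$ with coefficients in
$\mathfrak m$, and $m^B_0=0$. Thus $m^B_n\in\mathfrak mI$ for $n\ge\#B$. The ideal
of $Z$ is generated by the elements
$$\sum_jr_j\,\phi(z_j)=\sum_B\sum_{n\ge1}\phi_n^B\,m_n^B\,,\qquad\deg\phi\le N-2\,,$$
where $\phi^B_n$ is the $n$th Taylor coefficient of the polynomial $\phi$ at $z_B$.
Since $N-2<p$, Hermite interpolation for $\phi'$ shows that the $N-2$ coefficients
$\phi^B_n$ with $1\le n<\#B$ can be prescribed freely. By Nakayama's lemma, the local
ideal of $Z$ is $I$. The claim follows.

If there were no tail, B\'ezout's theorem would show that the multiplicities
\eqref{mult} add up to $(N-2)!$. Since $N-2=\ell(\alpha)-1$, we would have
$\bH(\alpha,e)=1$.
\end{proof}

\section{Proof of the gluing theorem}\label{sglue}

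\subsection{Lifting Frobenius}

\subsubsection{}

We keep the notation of Theorem \ref{glue}. Note that $a,b,c\le p-2$. Let $K$ be a
finite extension of the completed maximal unramified extension of $\Q_p$, to be
enlarged when necessary. Let $\oh$ be its ring of integers and $\varpi$ a
uniformizer. The sign $\equiv$ denotes congruence modulo $\varpi$ in this section.
Choose $\rho,\sigma,\tau\in\oh$ with
$$\rho^{a-1}=\sigma^{b-1}=\tau^{c-1}=p\,.$$

Let $r_1,\dots,r_a$ be the parts of $\alpha$, preceded by $r_1=-e$ if $e>0$. Then
$\sum r_j=p$. Let $\gamma_1,\dots,\gamma_{c'}$ be the parts of $\gamma$ larger
than 1. We have
$$\sum_{h=1}^{c'}(\gamma_h-1)=p-c=a+b-2\,.$$

\subsubsection{}

Introduce unknowns $\kappa$, $z_j$, $w_l$, $t_h$, normalized by $z_1=w_1=t_1=0$, and set
\begin{align*}
f(x)&=\frac{\prod_{j=1}^a(x-\rho z_j)^{r_j}}{\prod_{l=1}^b(1-\sigma w_lx)^{\beta_l}}\,,\\
\omega&=p\,\kappa\,\frac{\prod_{h=1}^{c'}(x-1-\tau t_h)^{\gamma_h-1}}
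{\prod_{j=1}^a(x-\rho z_j)\,\prod_{l=1}^b(1-\sigma w_lx)}\,dx\,.
\end{align*}
The form $\omega$ has simple poles at the points $\rho z_j$ and $1/(\sigma w_l)$,
including $\infty$ for $l=1$.

\begin{Proposition}\label{lift}
Under the hypotheses of Theorem \ref{glue}(i) or (ii), the unknowns can be chosen in
$\oh$ so that $df/f=\omega$ and $f(1+\tau t_h)=f(1)$ for all $h$. The $z_j$ can be taken
distinct modulo $\varpi$, and likewise the $w_l$ and the $t_h$.
\end{Proposition}

We will write a square system of equations and find an isolated solution modulo $\varpi$.

\subsubsection{}

The equality $df/f=\omega$ is equivalent to the equations
\begin{align}
\frac1p\sum_{j=1}^a\Res_{\rho z_j}\omega&=1\,,\label{E1}\\
\Res_{\rho z_j}\omega&=r_j\,,&& j=2,\dots,a\,,\label{E2}\\
\Res_{1/(\sigma w_l)}\omega&=-\beta_l\,,&& l=2,\dots,b\,.\label{E3}
\end{align}
The left side of \eqref{E1} is the coefficient of $dx/x$ in the Laurent expansion of
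$\omega/p$ on $|x|=1$. It is a $\varpi$-adically convergent power series in the unknowns.
Since
$$\omega/p\equiv\kappa\,(x-1)^{a+b-2}\,x^{-a}\,dx\,,$$
equation \eqref{E1} reduces to
$$(-1)^{b-1}\binom{a+b-2}{a-1}\,\kappa\equiv1\,.$$
As $a+b-2<p$, this determines a nonzero value of $\kappa$ in $\F$.

By the choice of $\rho$ and $\sigma$, the left sides of \eqref{E2} and \eqref{E3} are
integral wherever the $z_j$, and also the $w_l$, have distinct reductions. We find
$$\Res_{\rho z_j}\omega\equiv\frac{(-1)^{a+b}\,\kappa}{\prod_{i\ne j}(z_j-z_i)}\,,\qquad
\Res_{1/(\sigma w_l)}\omega\equiv\frac{-\kappa}{\prod_{i\ne l}(w_l-w_i)}\,.$$
The reduced equations thus say that $(z_j)$ is a tail with residues $r_j$ and constant
$(-1)^{a+b}\kappa$, and that $(w_l)$ is a tail with residues $\beta_l$ and constant $\kappa$.
The conditions at $z_1$ and $w_1$ follow from the residue theorem.

\subsubsection{}

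In the coordinate $t$ given by $x=1+\tau t$, we have
$$\omega=\tau^p\,\kappa\,G(t)\,U(\tau t)\,dt\,,\qquad G(t)=\prod_h(t-t_h)^{\gamma_h-1}\,,$$
where $U(y)$ is an integral power series with $U(y)\equiv(1+y)^{-a}$. Let
$$\Phi(t)=\int_0^tG(t)\,U(\tau t)\,dt$$
be the termwise integral. The coefficients of $t^n$ in $\Phi$ are integral for $n<p$. Since
$G$ is monic of degree $p-c$, the coefficient of $t^n$ for $n\ge p$ is divisible by
$$\tau^{\,n-1-(p-c)}/n=p\,\tau^{n-p}/n\,.$$
For $n>p$, the valuation $1+\frac{n-p}{c-1}-v_p(n)$ of this number is positive, and it tends
to infinity with $n$. Therefore $\Phi$ is integral, and
\begin{equation}\label{Phi}
\Phi(t)\equiv U_0\,t^p+\int_0^tG(t)\,dt\,,\qquad U_0=\binom{-a}{c-1}\,.
\end{equation}
The constant $U_0=\pm\binom{a+c-2}{c-1}$ is prime to $p$. Our last equations are
\begin{equation}\label{E4}
\Phi(t_h)=0\,,\qquad h=2,\dots,c'\,.
\end{equation}
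If $df/f=\omega$, then $f(1+\tau t)=f(1)\exp(\tau^p\kappa\,\Phi(t))$ for $|t|\le1$. The
exponential converges because $|\tau^p|<|p|$. So \eqref{E4} implies $f(1+\tau t_h)=f(1)$.

Let distinct $t_h\in\F$ solve the reduction of \eqref{E4}. The polynomial \eqref{Phi} then has a
zero of order $\gamma_h$ at $t_h$, and its other zeros are simple. Taking its logarithmic
derivative, we see that its $c$ zeros form a tail with residues $\gamma$ and constant $1/U_0$.
Conversely, for such a tail with $t_1=0$, the polynomial $U_0\prod_{h=1}^c(t-t_h)^{\gamma_h}$ has
derivative $G$ and vanishes at 0. It therefore equals \eqref{Phi}, and the reduction of \eqref{E4}
holds.

\subsubsection{Proof of Proposition \ref{lift}}

By Lemma \ref{Ltail} and Section \ref{finite}, the reduction of the system
\eqref{E1}--\eqref{E3}, \eqref{E4} has an isolated solution at which the points of each group are
distinct. There are $a+b+c'-2$ equations and equally many unknowns.

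Let $R$ be the ring of formal power series over $\oh$ centered at a lift of this solution. The
equations together with $\varpi$ form a system of parameters of the regular local ring $R$, hence a
regular sequence. The quotient of $R$ by the equations is therefore nonzero, finite, and flat over
$\oh$. It has a point over a finite extension of $K$. \qed

\subsubsection{}

The value $f(1)$ is a unit. Replace $f$ by $f/f(1)$. Away from its zeros and poles, the critical
points of $f$ are the zeros of $\omega$. Hence $f$ is branched only over $0,\infty,1$. For $e=0$, the
profiles are $\alpha,\beta,\gamma$, which proves Theorem \ref{glue}(i). For $e>0$, they are
\begin{equation}\label{prof}
\alpha\,,\qquad\beta\cup\{e\}\,,\qquad\gamma\cup\{1^e\}\,.
\end{equation}

\subsection{Exchanging a disc}

\subsubsection{}

Let $e>0$. We will cut out the pole of order $e$ and insert the given cover of degree $k$. This is a
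standard operation of rigid patching, see \cite{Ha}.

In the coordinate $z=x/\rho$, the function $f$ is $\rho^pz^{-e}$ times a unit of $\oh[[z]]$. As $e$ is
prime to $p$, the unit has an $e$th root. So the disc $|z|<1$ has a coordinate $u$ in which
$$f=(\pi/u)^e\,,\qquad\pi^e=\rho^p\,.$$

Let $g(y)$ realize $(\alpha'\cup\{e\},\beta',\gamma')$. Since $k<p$, the monodromy group of $g$ has order
prime to $p$. By Grothendieck's specialization theorem \cite[Expos\'e XIII]{SGA}, see also \cite{Be}, $g$ has
good reduction. That is, for a suitable coordinate $y$, the function $g$ extends to a finite map
$\proj^1_\oh\to\proj^1_\oh$, and the points of $g^{-1}\{0,\infty,1\}$ have distinct reductions. Place the
distinguished zero of order $e$ at $y=0$. The disc $|y|<1$ then has a coordinate $v$ in which $g=v^e$.

\subsubsection{}

Remove the disc $|u|\le|\pi|$ from the $x$-line and the disc $|v|\le|\pi|$ from the $y$-line. Glue what
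remains by identifying the annuli $|\pi|<|u|<1$ and $|\pi|<|v|<1$ through
$$uv=\pi\,.$$
The result is a smooth, proper, connected rigid curve. The functions $f$ and $g$ agree on the annulus and
define a meromorphic function on it. The curve and the function are algebraic \cite{FvP}.

Among the points over $0,\infty,1$, the first removed disc contains exactly the pole of order $e$ and $e$ simple
preimages of 1. The second contains exactly the zero of order $e$. The annulus contains none. By \eqref{prof}, the
new function has profiles $\alpha\cup\alpha'$, $\beta\cup\beta'$, $\gamma\cup\gamma'$, and it has no other critical
values. These profiles have $p+k+2$ parts in all, so the curve has genus 0. The proof of Theorem \ref{glue} is
complete. \qed

\section{Missing a partial sum}\label{smiss}

\subsection{Random orderings}

\subsubsection{}

An ordering of the parts of a partition \emph{hits} $e>0$ if an initial segment has sum $e$, and \emph{misses} $e$
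otherwise. Let $h_i$ be the probability that a uniformly random ordering of $\alpha\setminus\{\alpha_i\}$ hits $e$.
It is the sum of the terms of \eqref{defH} for which $S$ does not contain the $i$th part. Consequently,
\begin{align}
\bH(\alpha,e)&=h_i\qquad\text{if }\alpha_i>e\,,\label{H1}\\
(|\alpha|-e)\,\bH(\alpha,e)&=\sum_i\alpha_i\,h_i\,.\label{H2}
\end{align}
We will use \eqref{H1} when some part exceeds $e$, and \eqref{H2} otherwise.

\subsubsection{}

Call $e$ \emph{unavoidable} for a partition $W$ if every ordering of $W$ hits $e$.

\begin{Lemma}\label{Lavoid}
\begin{enumerate}
\item[(i)] If $e$ is unavoidable for $W$, then $|W|=e$ or all parts of $W$ are equal.
\item[(ii)] If $W'$ is obtained from $W$ by changing the size of one part, then $e$ is not unavoidable for both.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e$ be unavoidable for $W$, with $|W|\ne e$. Choose a set $S$ of parts with sum $e$, and parts $x\in S$ and
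$y\notin S$. An ordering which begins with $S\setminus\{x\},y,x$ hits $e$ only if $x=y$. This proves (i).

Suppose $e$ is unavoidable for $W$ and $W'$, where $|W|>|W'|\ge e$. By (i), $W=\{x^s\}$, so $e\le(s-1)x$ and $s\ge2$.
Then $W'$ has unequal parts and $|W'|>e$, contrary to (i).
\end{proof}

\subsection{The main estimate}

\begin{Proposition}\label{Pmiss}
For every $\varepsilon>0$ there is $\eta_0>0$ with the following property. Let $W$ be a partition of $T$ with
$n\le(1-\varepsilon)T$ parts, and let $e$ be an integer with
$$\max W\le e\le\eta_0T\,.$$
If more than $2n/3$ parts equal the same integer $w\ge2$, assume that more than $400$ parts are not divisible by $w$. Then
a random ordering of $W$ misses $e$ with probability greater than $e/T$.
\end{Proposition}

\subsubsection{}

Set $\xi=e/T$ and $\theta=\min(10^{-7},\varepsilon/800)$. We take $\eta_0=\theta/200$. Suppose that the probability of
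missing is at most $\xi$.

Since $T\le ne$, we have $n\xi\ge1$. The sum of the first $t$ parts has mean $te/(n\xi)$. Its variance is at most $e$ times
its mean, because the parts are at most $e$ and are sampled without replacement.

Call an ordering \emph{typical} if it hits $e$ and the length $t$ of the initial segment $S$ with sum $e$ satisfies
$$n\xi/100\le t\le100\,n\xi\,.$$
By Markov's inequality, the lower bound fails with probability at most $1/100$. By Chebyshev's inequality, the upper bound fails
with probability at most $1/50$. So typical orderings have probability at least $4/5$. Conditionally on the set $S$, the orderings
of $S$ and of its complement are uniform.

We distinguish three cases. In each, we modify typical orderings to produce too many misses.

\subsubsection{}

Suppose no size occurs more than $(1-\theta)n$ times. In a typical ordering, at least $\theta n-t\ge\theta n/2$ parts outside $S$
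differ from the $t$th part. So the parts in positions $t$ and $t+1$ differ with conditional probability at least $\theta/2$.
Exchanging them gives a miss.

Each miss arises in at most two ways, since its partial sums first exceed $e$ at position $t$ or $t+1$. The probability of missing is
thus at least $\theta/5>\xi$.

\subsubsection{}

Suppose more than $(1-\theta)n$ parts equal $w\ge2$. Call a part \emph{irregular} if it is not divisible by $w$. The number $j$ of
irregular parts satisfies $400<j\le\theta n$.

By Markov's inequality, with probability at least $7/10$ the ordering is typical and $S$ contains at most $1000\,\xi j$ irregular parts.
These then form a fraction at most $10^5j/n$ of $S$, and at least $j/2$ irregular parts lie outside $S$. Let
$$r=\left\lceil\min\left(n\xi/100,\ 10^{-7}n/j\right)\right\rceil\,.$$
Then $r\le t$ and $r\le2\cdot10^{-7}n/j$. So, with probability at least $1/2$, we have in addition that none of the last $r$ parts of $S$ is
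irregular.

In such an ordering, move an irregular part $y\notin S$ to the place just before one of these $r$ parts. There are at least $rj/2$ such moves.
The new partial sums before $y$ are less than $e$. From $y$ to the end of $S$ they are congruent to $e+y$ modulo $w$, and afterwards they exceed
$e$. The result is therefore a miss.

The result determines $y$, as the last irregular part which starts below $e$. So it arises in at most $n$ ways. The probability of missing is at
least
$$\frac{rj}{4n}\ge\min\left(\frac{\xi j}{400},\ \frac{10^{-7}}4\right)>\xi\,.$$

\subsubsection{}

Finally, suppose more than $(1-\theta)n$ parts equal 1. Call a part \emph{large} if it is at least $400\,T/n$. The parts exceeding 1 have sum at
least $T-n\ge\varepsilon T$. Those which are not large contribute at most $400\,\theta T\le\varepsilon T/2$. Hence the large parts outside $S$ have
sum at least $\varepsilon T/4$.

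For a large part $y\notin S$, let $r=\lfloor yn/(400T)\rfloor$. In a typical ordering,
$$yn/(800T)\le r\le t\,,$$
and the parts of $S$ have mean at most $100\,T/n$. By Markov's inequality, the last $r$ parts of $S$ have sum less than $y$ with conditional probability
at least $3/4$. In that event, move $y$ to the place just before one of them. The part $y$ then starts below $e$ and ends above $e$.

The result is a miss and determines $y$, so it arises in at most $n$ ways. The probability of missing is at least
$$\frac1n\cdot\frac45\cdot\frac34\cdot\frac{\varepsilon T}4\cdot\frac{n}{800T}>\frac{\varepsilon}{6000}>\xi\,.$$
All three cases are contradictory, which proves Proposition \ref{Pmiss}. \qed

\section{Dividing a datum}\label{sdiv}

\subsection{Conventions}

\subsubsection{}

Let $(\lambda,\mu,\nu)$ be as in Theorem \ref{main}. We fix $\eta>0$ small in terms of $\varepsilon$, and then $C$ large in terms of $\varepsilon$ and
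$\eta$. Note that $d\ge C$. Constants implied by $O(1)$ depend only on $\varepsilon$. Throughout this section, $k$ is an integer with
\begin{equation}\label{range}
\eta d\le k\le222\,\eta d\,.
\end{equation}

At most $\varepsilon d/2$ parts of $\mu$ exceed $2/\varepsilon$. So some size $u_\mu$ with $2\le u_\mu\le2/\varepsilon$ occurs in $\mu$ at least $\delta d$
times, where $\delta=\varepsilon^2/4$. Choose $u_\nu$ in the same way. We say the datum is of \emph{Chebyshev type} if $u_\mu=u_\nu=2$ and each of $\mu,\nu$
has at least two parts equal to 1.

Let $m=\ell(\lambda)$. Then
\begin{equation}\label{mbound}
C\le m\le(1-2\varepsilon)d+2\,.
\end{equation}
Let $w$ be a most frequent size in $\lambda$. If $w\ge2$, let $J$ be the set of parts of $\lambda$ not divisible by $w$, so $\#J\ge C$. If $w=1$, let $J$ be the set
of parts larger than 1.

\subsubsection{}

Divide the parts of $\mu$ into classes by their residue modulo $u_\mu$, and those of $\nu$ by their residue modulo $u_\nu$. Divide $\lambda$ into two classes, $J$ and its
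complement.

List each class in increasing order, $y_1\le\dots\le y_N$. For $i=1,2,3$, put the parts $y_j$ with $j\equiv i\pmod4$ and $j\le N-3$ into the \emph{$i$th pile} of the
partition. Since $y_j$ is at most the mean of $y_j,\dots,y_{j+3}$, every pile has sum at most $d/4$. Every pile receives at least $N/4-2$ parts of the class, and at least
$N/4-1$ parts of the class lie in no pile. The multiplicity of any size in a pile is within 2 of a quarter of its total multiplicity.

\subsection{Pieces of $\mu$ and $\nu$}

\begin{Lemma}\label{Lpiece}
Suppose the datum is not of Chebyshev type. The $i$th piles of $\mu$ and $\nu$ contain 1-primitive partitions $\beta$ and $\gamma$ of $k$ for which
$s=k-\ell(\beta)-\ell(\gamma)$ satisfies
$$0\le s\le km/d-3\,.$$
\end{Lemma}

\begin{proof}
Let $x_1\le\dots\le x_n$ be the pile of $\mu$, and write $u=u_\mu$. Then $n\ge\varepsilon d/5$, and the mean $\bar x$ of the pile satisfies
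$$\bar x\le\frac d{\ell(\mu)-8u}=O(1)\,.$$
Let $P=\frac12\sum_j|x_j-\bar x|$. The pile has at least $\delta C/5$ parts equal to $u$ and at least $\delta C/5$ parts different from $u$. In one of these two groups, every part
is at distance at least $1/2$ from $\bar x$. Hence
$$\delta C/20\le P\le d\,.$$
The function $t\mapsto\sum_{j\le t}(\bar x-x_j)$ is concave, vanishes at $0$ and $n$, and has maximum $P$. Therefore
\begin{equation}\label{concave}
\sum_{j\le t}(\bar x-x_j)\ge Pt/n\,,\qquad t\le n/2\,.
\end{equation}

We first correct the residue of $k$ modulo $u$. At most $C/10$ parts exceed $\bar x+10P/C$. For each prime $q$ dividing $u$, at least $C/10$ of the other parts are prime to $q$, and at
least $2u$ of these lie in a single residue class modulo $u$. The classes so obtained generate $\Z/u$, and every residue is a sum of fewer than $u$ generators. We can thus choose two
disjoint sets, each of fewer than $u$ such parts, with sums congruent to $1$ and $k-1$ modulo $u$. Let $E$ be their union. Then
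\begin{equation}\label{adj}
|E|\le k/2\,,\qquad\sum_{x\in E}(\bar x-x)\ge-20\,uP/C\,.
\end{equation}
If $u=2$, then $E$ consists of one odd part for $k$ odd and of two odd parts for $k$ even. If also $\mu$ has at most one part 1, we choose $E$ without that part.

Start with $\beta=E\cup Q$, where $Q$ consists of $(k-|E|)/u$ parts equal to $u$. Now repeat the following step. Take the smallest $y<u$ of which the pile has $u$ unused copies, and replace $y$
parts $u$ of $Q$ by $u$ parts $y$. Stop when there is no such $y$, or when $Q$ has at most $u$ parts equal to $u$. Each step increases $\ell(\beta)$ by less than $u$. Throughout, $\beta$ is a
partition of $k$ containing $E$ and a part $u$, so it is 1-primitive.

At the end, there is a threshold $y\le u$ such that $Q$ contains all but $O(1)$ parts of the pile below $y$, and only $O(1)$ parts above $y$. So $|Q|$ exceeds the sum of the $t=\ell(Q)$ smallest
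parts of the pile by $O(1)$. Also $k/(2u)\le t\le k\le n/2$. By \eqref{concave} and \eqref{adj},
$$\bar x\,\ell(\beta)-k\ \ge\ P\left(\frac\eta{2u}-\frac{20u}C\right)-O(1)\,.$$
The right side tends to infinity with $C$. Hence, at the end of the process,
$$\ell(\beta)\ge k/\bar x+8u+2\ge k\,\ell(\mu)/d+2\,.$$

Construct $\gamma$ from the pile of $\nu$ in the same way, and run the two processes one after the other. At the end, $s\le km/d-4$ by \eqref{RH}.

At the start, $s\ge0$. Indeed, if $u_\mu$ or $u_\nu$ exceeds 2, then $\ell(\beta)+\ell(\gamma)\le5k/6+O(1)$. If both equal 2, the sets $E$ for $\mu$ and $\nu$ have the same number of parts, and one of them
consists of parts at least 3. The parts of $\beta\cup\gamma$ then have mean at least 2.

Each step lowers $s$ by less than $2/\varepsilon$, while $km/d-3\ge\eta C-3\ge2/\varepsilon$. So the first pair with $s\le km/d-3$ has $s\ge0$.
\end{proof}

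\subsection{Pieces of $\lambda$}

\begin{Lemma}\label{Ltwo}
Suppose $\#J\ge\sqrt C$ and $1\le s\le km/d-2$. The $i$th pile of $\lambda$ contains two partitions, each with $s$ parts and sum less than $k$, which differ in the size of exactly one part.
\end{Lemma}

\begin{proof}
Let $x_1\le\dots\le x_n$ be the pile. Its mean satisfies $\bar x\le d/(m-16)$, so $(s+1)\,\bar x\le k$. Also $s<n$. The first partition is $\{x_1,\dots,x_s\}$. If $x_{s+1}>x_1$, the second is
$\{x_2,\dots,x_{s+1}\}$.

Otherwise, $x_1=\dots=x_{s+1}$. Let $N$ be the number of parts of the pile larger than $x_1$. If $x_1=w$, then $N\ge\#J/4-2$. If $x_1\ne w$, the size $x_1$ occurs at most $m/2$ times in $\lambda$, and $N\ge m/8-6$.
In both cases, $n\bar x/N\le d/(4N)<k$.

Let $y$ be the smallest of these $N$ parts. Then $N(y-x_1)\le n(\bar x-x_1)$. Replacing one $x_1$ by $y$ gives a partition with sum
$$s\,x_1+(y-x_1)\le\max(s,\,n/N)\,\bar x<k\,.\qedhere$$
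\end{proof}

\section{Proof of the existence theorem}\label{sproof}

If $\#J\le1$, then $w=1$ and $\lambda$ is a hook, so Boccara's theorem applies. We assume $\#J\ge2$ from now on.

\subsection{A small cover}

\subsubsection{}

\begin{Proposition}\label{Psmall}
There are a prime $p$, which is not a part of $\lambda$, and a realizable datum $(\alpha'\cup\{e\},\beta',\gamma')$ of degree $k=d-p$ with the following properties.
\begin{enumerate}
\item[(i)] The degree $k$ satisfies \eqref{range}.
\item[(ii)] We have $\alpha'\subset\lambda$, $\beta'\subset\mu$, $\gamma'\subset\nu$, and $\ell(\alpha')\le km/d$.
\item[(iii)] At least $\min(\#J,500)$ parts in $J$ lie outside $\alpha'$.
\end{enumerate}
\end{Proposition}

There are three cases. In the first two, take any prime $p$ which is not a part of $\lambda$ and for which $k=d-p$ satisfies \eqref{range}. Such a prime exists by the prime number theorem, since at most one part exceeds $d/2$.

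If the datum is of Chebyshev type, take the Chebyshev polynomial of degree $k$. One of its profiles is $(k)$. The other two consist of parts 2 and, between them, two parts 1. Here $\alpha'$ is empty and $e=k$.

Suppose the datum is not of Chebyshev type and $\#J<\sqrt C$. Then $w=1$, and $\lambda$ has at least $m/2$ parts 1. Take $\beta',\gamma'$ and $s$ from Lemma \ref{Lpiece}, and set $\alpha'=\{1^{s+1}\}$ and $e=k-s-1$. Boccara's
theorem gives the realization.

\subsubsection{}

In the remaining case, the datum is not of Chebyshev type and $\#J\ge\sqrt C$. Let
$$I_i=[10^{i-1}\eta d,\ 2\cdot10^{i-1}\eta d]\,,\qquad i=1,2,3\,.$$
We use Vinogradov's three primes theorem in the following localized form, a case of complexity 1 in \cite{GT}. For fixed small $\eta$ and large $d$, every odd integer in $[d/2,d]$ has at least $c_\eta\,d^2/\log^3d$ representations as a
sum of primes $p+p_1+p_2$ with $p_1\in I_1$ and $p_2\in I_2$, where $c_\eta>0$.

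Apply this to $d$ if $d$ is odd. If $d$ is even, apply it to $d-p_3$ for a prime $p_3\in I_3$. We obtain
$$d=p+p_1+\dots+p_t\,,\qquad t\in\{2,3\}\,,\quad p_i\in I_i\,.$$
A given $p$ occurs in at most $d$ representations, so we may assume $p$ is not a part of $\lambda$. Each $p_i$ exceeds $p_1+\dots+p_{i-1}$. All the $p_i$, and also their sum $k$, satisfy \eqref{range}.

\subsubsection{}

Lemma \ref{Lpiece} gives partitions $\beta^i,\gamma^i$ of $p_i$ in the $i$th piles of $\mu$ and $\nu$. Being 1-primitive, they have at least two parts each. Let $s_i=p_i-\ell(\beta^i)-\ell(\gamma^i)$.

We will choose partitions $\alpha^i$ in the $i$th pile of $\lambda$ with $|\alpha^i|<p_i$, and show by induction that
$$D_i=\left(\alpha^1\cup\dots\cup\alpha^i\cup\{e_i\},\ \ \beta^1\cup\dots\cup\beta^i,\ \ \gamma^1\cup\dots\cup\gamma^i\right)$$
is a realizable datum, where
$$e_i=\sum_{j\le i}\left(p_j-|\alpha^j|\right)\,.$$

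By Lemma \ref{Ltwo}, we can choose $\alpha^1$ with $s_1+1$ parts. Then $D_1$ is realizable by Theorem \ref{glue}(i).

For $i\ge2$, choose $\alpha^i$ with $s_i$ parts so that some ordering of $\alpha^i$ misses $e_{i-1}$. For $s_i=0$, this is automatic. For $s_i\ge1$, it is possible by Lemmas \ref{Ltwo} and \ref{Lavoid}(ii). Since $e_i>e_{i-1}$, equation
\eqref{H1} gives
$$\bH(\alpha^i\cup\{e_i\},\,e_{i-1})<1\,.$$
Now apply Theorem \ref{glue}(ii) at the prime $p_i$, with $e=e_{i-1}$, to the partitions $\alpha^i\cup\{e_i\},\beta^i,\gamma^i$ and the datum $D_{i-1}$. Here $a=s_i+2$, so $a+b+c=p_i+2$. We conclude that $D_i$ is realizable.

The datum $D_t$ has properties (i) and (ii). Property (iii) holds because at least $\#J/4-1$ parts in $J$ lie in no pile. Proposition \ref{Psmall} is proved. \qed

\subsection{The last gluing}

\subsubsection{}

With the notation of Proposition \ref{Psmall}, let
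$$\alpha=\lambda\setminus\alpha'\,,\qquad\beta=\mu\setminus\beta'\,,\qquad\gamma=\nu\setminus\gamma'\,.$$
Then $|\alpha|=p+e$ and $|\beta|=|\gamma|=p$, with $0<e\le k<p$. The three partitions have $(d+2)-(k+1)=p+1$ parts in all. As $\eta$ is small, $\ell(\alpha)\ge9m/10$, and $\beta,\gamma$ have at least two parts each. By Theorem
\ref{glue}(ii), it only remains to show that $\bH(\alpha,e)<1$.

\subsubsection{}

Suppose some part $\alpha_i$ exceeds $e$. Since $\alpha_i\ne p$, the sum of $\alpha\setminus\{\alpha_i\}$ is not $e$.

Nor are the parts of $\alpha\setminus\{\alpha_i\}$ all equal. They are not all equal to $w$, because $\alpha$ contains at least two parts in $J$. Any other size occurs at most $m/2$ times. Lemma \ref{Lavoid}(i) and equation \eqref{H1} now give
$\bH(\alpha,e)<1$.

\subsubsection{}

Suppose all parts of $\alpha$ are at most $e$. We apply Proposition \ref{Pmiss} to $W=\alpha\setminus\{\alpha_i\}$ for each $i$. The sum $T$ of $W$ satisfies $p\le T<p+e$. For small $\eta$, the bounds \eqref{range} and \eqref{mbound} give
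$$e\le\eta_0T\,,\qquad\ell(W)\le(1-\varepsilon)T\,.$$
A size which accounts for more than two thirds of the parts of $W$ occurs more than $m/2$ times, and so equals $w$. If $w\ge2$, then $W$ has at least 499 parts not divisible by $w$, by Proposition \ref{Psmall}(iii).

Thus Proposition \ref{Pmiss} applies, and $h_i<1-e/(p+e)$ for all $i$. By \eqref{H2},
$$p\,\bH(\alpha,e)=\sum_i\alpha_ih_i<(p+e)\left(1-\frac e{p+e}\right)=p\,.$$
This finishes the proof of Theorem \ref{main}. \qed

\end{document}
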